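\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amscd,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HHH}{\mathrm{HHH}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\up}[2]{T_{#1\nearrow #2}}
\newcommand{\dn}[2]{T_{#1\searrow #2}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\coker}{coker}

\title{Homology of torus knots without symmetrizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mellit's Dyck path formula for the triply graded
Khovanov--Rozansky homology of torus knots. Hogancamp's categorified
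symmetrizer, on which the earlier proofs rest, is replaced by a cokernel in
Hochschild cohomology, and the recursion is reduced to a computation with two
bimodules.
\end{abstract}

\maketitle

\section{Recursions from a cokernel}

\subsection{Khovanov--Rozansky homology}
We use the definition of \cite{Kho07} with the gradings of \cite{Mel22}. Our
goal is the main theorem of \cite{Mel22}, which is Theorem \ref{thm:main} below.

Let $R=R_N=\QQ[x_1,\ldots,x_N]$, with $\deg x_i=1$, and let
$B_i=R\otimes_{R^{\sigma_i}}R$, where $\sigma_i$ exchanges $x_i$ and $x_{i+1}$.
Tensor products over $R$ are written by juxtaposition. A \emph{bimodule on $N$
strands} will mean a finite direct sum of shifts of products of the $B_i$, the
empty product being $R$. The left and right actions are denoted by $x_i$ and
$x_i'$. Adding a trivial strand on the left or on the right of $M$ gives
$1\sqcup M$ or $M\sqcup1$. We often write $M$ for $M\sqcup 1$.

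The Hochschild cohomology $\HH(M)$ is the cohomology of the Koszul complex
\[
M\otimes\Lambda[\theta_2,\ldots,\theta_N],\qquad d=\sum_{i=2}^N(x_i-x_i')\theta_i .
\]
Since $\sum_{i=1}^N(x_i-x_i')=0$ on $M$, leaving out another index instead of
$1$ gives a naturally isomorphic functor. Multiplications by $x_i$ and by
$\theta_i$ are natural endomorphisms of $\HH$. Additive functors are applied to
complexes term by term, and $\HHH(X)$ is the homology of $\HH(X)$.

A class of polynomial degree $i$, Hochschild degree $j$ and homological degree
$r$ has weight $t^i(-at)^j(-(qt)^{-1/2})^r$. Thus $x_i$ has weight $t$. The
variable $\theta_i$ has polynomial degree $-1$ and Hochschild degree $1$, so its
weight is $-a$. Monomials also denote shifts; for instance $q^{-1}$ raises the
homological degree by $2$ and the polynomial degree by $1$. We use the same
symbol for a triply graded space and for its Poincar\'e series. Such a space is
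\emph{even} if it lives in even homological degrees.

The Rouquier complexes are
\[
T_i=\bigl(B_i\xrightarrow{\ \mu\ }\underline R\bigr),\qquad
T_i^{-1}=\bigl(\underline R\xrightarrow{\ \eta\ }t^{-1}B_i\bigr),
\]
where $\mu$ is multiplication, $\eta(1)=x_i-x_{i+1}'$, and the underlined terms
have homological degree $0$. We take the following basic facts as known
\cite{Rou04,Kho07}.
\begin{enumerate}
\item[(F1)] The $T_i^{\pm1}$ satisfy the relations of the braid group $\Br_N$ up
to homotopy equivalence. We therefore identify a braid with its complex.
\item[(F2)] We have $B_iB_i\cong B_i\oplus tB_i$, $B_iB_j\cong B_jB_i$ for
$|i-j|>1$, and $B_{i+1}B_iB_{i+1}\oplus tB_i\cong B_iB_{i+1}B_i\oplus tB_{i+1}$.
\item[(F3)] We have $\HH(MM')\cong\HH(M'M)$, naturally in $M$ and $M'$.
\end{enumerate}
If $\beta\in\Br_N$ has exponent sum $e$ and its closure has $c$ components, the
invariant of the closure is
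\begin{equation}\label{eq:norm}
\cP(\beta)=\bigl(aq^{1/2}t^{-1/2}\bigr)^{(e-N+c)/2}\,\HHH(\beta).
\end{equation}

The next two lemmas are standard (compare \cite[Section 3]{GHMN19}). We include
the proofs because naturality will matter.

\begin{lem}\label{lem:strand}
Let $M,M'$ be bimodules on $N-1$ strands. Put $V=\HH(MM')[x_N]$, with $\HH$
taken on $N-1$ strands, and let $y$ be multiplication by $x_{N-1}$ between $M$
and $M'$. There are isomorphisms
\[
\HH(MB_{N-1}M')\cong tV\oplus(-a)V,\qquad \HH(MR_NM')\cong V\oplus(-a)V,
\]
natural in $M,M'$ and commuting with all $x_i$ and with $\theta_i$ for $i<N$,
under which $\mu$ becomes $\operatorname{diag}(x_N-y,\,1)$. In particular $\mu$
is injective, with cokernel naturally isomorphic to $\HH(MM')$.
\end{lem}

\begin{proof}
Give $P=R[u]$ the right action $x_{N-1}'=x_{N-1}+u$, $x_N'=x_N-u$, and
$x_i'=x_i$ otherwise. Put $s=x_N-x_{N-1}$. The rows of
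\[
\begin{CD}
t^2P @>{u(s-u)}>> P\\
@V{s-u}VV @VV{1}V\\
tP @>{u}>> P
\end{CD}
\]
resolve $B_{N-1}$ and $R$, and the columns lift $\mu$. This remains true after
multiplying by $M$ and $M'$, which are free on either side. Now replace each
$MPM'$ by its Koszul complex. The operator $x_N-x_N'=u$ is injective on $MPM'$,
with cokernel $MM'[x_N]$. So taking the coefficient of $\theta_N$ modulo $u$ is
a quasi-isomorphism onto a shift of the Koszul complex that computes $V$. It
turns the horizontal arrows into $0$, and $s-u$ into $x_N-y$. The two columns
give the two summands.
\end{proof}

\begin{lem}\label{lem:once}
Every bimodule on $N$ strands is a summand of a sum of shifts of products that
contain $B_{N-1}$ at most once.
\end{lem}

\begin{proof}
By induction on $N$, we may assume that $B_{N-2}$ occurs at most once between
two consecutive factors $B_{N-1}$. Commuting the other factors out of the way,
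we obtain a subword $B_{N-1}B_{N-1}$ or $B_{N-1}B_{N-2}B_{N-1}$. Then (F2)
lowers the number of factors $B_{N-1}$.
\end{proof}

\subsection{A substitute for the symmetrizer}
The method of Elias and Hogancamp \cite{EH19} inserts into the braid a complex
$K_k$, built in \cite{Hog18}, that kills $B_1,\ldots,B_{k-1}$. We kill these
bimodules after taking Hochschild cohomology, where there is nothing to build.

\begin{defn}
For $1\le k\le N$ and a bimodule $M$ on $N$ strands, put
\[
E_k(M)=\coker\Bigl(\bigoplus_{i<k}\HH(B_iM)\xrightarrow{\ \mu\ }\HH(M)\Bigr).
\]
For a braid $\beta$, let $H_k(\beta)$ be the homology of the complex $E_k(\beta)$.
\end{defn}

The functor $E_k$ is additive, so it preserves homotopy equivalences and cones.
Note that $H_1=\HHH$. For $k<N$, the naturality of Lemma \ref{lem:strand} with
respect to the maps $B_iM\to M$, $i<k$, shows that \emph{Lemma \ref{lem:strand}
also holds with $E_k$ in place of $\HH$}.

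\begin{lem}\label{lem:moves}
The functors $E_k$ have the following properties.
\begin{enumerate}
\item[(a)] If $i<k$, then $E_k(B_iM)=E_k(MB_i)=0$. Hence
$E_k(T_iX)=E_k(X)=E_k(XT_i)$ for every complex $X$.
\item[(b)] If $j>k$, then $H_k(T_j^{\pm1}\beta)\cong H_k(\beta T_j^{\pm1})$.
\item[(c)] If $k<N$ and $\beta,\beta'\in\Br_{N-1}$, then
$H_k(\beta T_{N-1}\beta')\cong H_k(\beta\beta')$.
\item[(d)] We have $E_{k+1}(1\sqcup M)\cong E_k(M)$, naturally in $M$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Both maps $\mu\otimes1,\,1\otimes\mu\colon B_iB_i\to B_i$ are split by
$f\otimes g\mapsto f\otimes1\otimes g$. The first gives $E_k(B_iM)=0$. The
second, together with (F3), gives $E_k(MB_i)=0$.

(b) For $i<k<j$, the maps $B_i\to R$ and $B_j\to R$ involve disjoint strands. So
$\HH(B_iT_j\beta)\cong\HH(T_jB_i\beta)\cong\HH(B_i\beta T_j)$, compatibly with
$B_i\to R$. Take cokernels. The statement for $T_j^{-1}$ follows formally.

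(c) By Lemma \ref{lem:strand} for $E_k$, the complex $E_k(\beta T_{N-1}\beta')$
is the cone of an injective map with cokernel $E_k(\beta\beta')$.

(d) By the mirror image of Lemma \ref{lem:strand}, the quotient of
$\HH(1\sqcup M)$ by the image of $\HH(B_1(1\sqcup M))$ is naturally $\HH(M)$.
The remaining relations come from $B_{i+1}(1\sqcup M)=1\sqcup B_iM$ with $i<k$,
and these define $E_k(M)$.
\end{proof}

\subsection{The Jucys--Murphy braid}
Fix $k<N$ and let $L=T_k\cdots T_1T_1\cdots T_k$. The following is our version
of the Elias--Hogancamp recursion.

\begin{prop}\label{prop:key}
If $H_k(\beta)$ and $H_{k+1}(\beta)$ are even, then so is $H_k(L\beta)$, and
\[
H_k(L\beta)=tq^{-k}H_k(\beta)+(1-aq^{-k})H_{k+1}(\beta).
\]
\end{prop}

Write $E=E_k$, $z=x_{k+1}-x_k$ and $\theta=\theta_{k+1}$. The proof compares two
subfunctors of $E$,
\[
J(M)=\ker\bigl(E(M)\to E_{k+1}(M)\bigr),\qquad I(M)=zE(M)+\theta E(M).
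\]
The identity of $B_j$ defines a chain map $T_j\to q^{-1}T_j^{-1}$, whose cone is
homotopy equivalent to the cone of a map between two shifts of $R$. Multiplying
by $T_j$ gives a map $T_j^2\to q^{-1}R$. Applying these maps for $j=1,\ldots,k$
in turn, we obtain a chain map
\[
\psi\colon L\longrightarrow q^{-k}R .
\]
Up to homotopy, the cone of its $j$-th factor is the cone of a map between two
shifts of
\begin{equation}\label{eq:cones}
T_k\cdots T_{j+1}T_jT_{j+1}\cdots T_k\simeq T_j\cdots T_{k-1}T_kT_{k-1}\cdots T_j .
\end{equation}

\begin{lem}\label{lem:key}
For every bimodule $M$ on $N>k$ strands the following hold.
\begin{enumerate}
\item[(i)] Multiplication by $z$ is injective on $E(M)$, and
$J(M)=\{f\in E(M):\theta f\in zE(M)\}$.
\item[(ii)] The complex $J(LM)$ has homology only in its top degree $2k$, and
$\psi$ maps this homology isomorphically onto $q^{-k}I(M)$.
\end{enumerate}
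\end{lem}

\begin{proof}
\emph{Reduction to $M=R$ and $M=B_k$.} Both statements pass to sums, shifts and
summands. By Lemma \ref{lem:once} we may assume that $M$ is a product $M'M''$ or
$M'B_{N-1}M''$, with $M',M''$ on $N-1$ strands. Suppose $N>k+1$, and let $Y$ be
a bimodule on $k+1$ strands. By Lemma \ref{lem:strand}, $\HH(YM)$ is a direct
sum of shifts of $\HH(YM'M'')$ taken on $N-1$ strands, naturally in $Y$ and
compatibly with $z$ and $\theta$. Everything in (i) and (ii) is defined in terms
of this functor of $Y$. By induction we may therefore assume $N=k+1$.

Now $M$ is $R$, or $B_k$, or a product that begins or ends with some $B_i$,
$i<k$. In the last case $E(M)=0$ and $J(LM)\simeq0$, by Lemma
\ref{lem:moves}(a) and the equivalence $LB_i\simeq B_iL$. To see this
equivalence, note that conjugation by $L$ is an exact autoequivalence of the
homotopy category. It fixes $R$, and it fixes $T_i$ because $LT_i=T_iL$ in the
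braid group. Every degree-preserving chain map $R\to T_i$ is a multiple of the
inclusion. So conjugation fixes the cone of the inclusion, which is a shift of
$B_i$.

\emph{The two remaining bimodules.} Let $W=E_k(R_k)$. By Lemma
\ref{lem:moves}(d), $W\cong\HH(R_1)$ lies in Hochschild degree $0$. Since
$x_N-x_N'$ vanishes on $R$ and on $B_i$ for $i<k$, we have
\[
A:=E(R)=W[z]\otimes\Lambda[\theta].
\]
By Lemma \ref{lem:strand} for $E$, the map $\mu\colon E(B_k)\to A$ is injective.
Its image is $zW[z]$ in Hochschild degree $0$ and everything in Hochschild
degree $1$. So $\mu$ identifies $E(B_k)$ with $\fa=zA+\theta A$. Since
$\mu\eta=-z$, the map $\eta$ becomes multiplication by $-z$. We have
$E_{k+1}(R)=A/\fa$ and $E_{k+1}(B_k)=0$, and $\theta^2=0$ gives
$\theta\fa\subset z\fa$. Hence
\[
\begin{array}{c|ccc}
 & E & J & I\\ \hline
R & A & \fa & \fa\\
B_k & \fa & \fa & z\fa
\end{array}
\]
and (i) follows in both cases.

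The table shows that $J(T_k)$ is acyclic. By Lemma \ref{lem:moves}(a), so is
$J(\gamma T_k\gamma')$ for any positive words $\gamma,\gamma'$ in
$T_1,\ldots,T_{k-1}$. Apply this to \eqref{eq:cones} and to $LT_k^{-1}$. We find
that the top arrow and the left arrow of the commutative square
\[
\begin{CD}
J(L) @>{\psi}>> q^{-k}J(R)\\
@V{\eta}VV @VV{\eta=-z}V\\
t^{-1}J(LB_k) @>{\psi}>> q^{-k}t^{-1}J(B_k)
\end{CD}
\]
are quasi-isomorphisms. The top arrow gives (ii) for $R$, since $J(R)=I(R)$. The
right arrow is injective with image $z\fa=I(B_k)$, which gives (ii) for $B_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
There are exact sequences of complexes
\begin{gather*}
0\to J(L\beta)\to E(L\beta)\to E_{k+1}(\beta)\to0,\\
0\to tE(\beta)\xrightarrow{\ z\ }I(\beta)\to(-a)E_{k+1}(\beta)\to0.
\end{gather*}
The first comes from the definition of $J$, because
$E_{k+1}(L\beta)=E_{k+1}(\beta)$ by Lemma \ref{lem:moves}(a). The second comes
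from (i), which says that $\theta$ induces an isomorphism $(-a)E/J\cong I/zE$.
Next, view $J(L\beta)$ as a bounded double complex and apply (ii) to each term
of $\beta$. The top-degree cycles in the direction of $L$ form a subcomplex that
is quasi-isomorphic to $J(L\beta)$ and isomorphic to $q^{-k}I(\beta)$. Under the
parity assumption all connecting maps vanish, first for the second sequence and
then for the first. Adding the Poincar\'e series gives the formula.
\end{proof}

\section{The braids}

\subsection{From two words to a braid}
Following \cite{HM19}, we index the states of the recursion by pairs of binary
words. Put $\up ij=T_iT_{i+1}\cdots T_{j-1}$ and $\dn ji=T_{j-1}\cdots T_{i+1}T_i$,
both being $1$ when $i\ge j$. For $\gamma\in\Br_{N-1}$ the braid relations give
\begin{equation}\label{eq:slide}
(1\sqcup\gamma)\up1N=\up1N(\gamma\sqcup1),\qquad
\dn N1(1\sqcup\gamma)=(\gamma\sqcup1)\dn N1 .
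\end{equation}

\begin{defn}
For a word $w$ of length $N$ with ones in positions $p_1<\cdots<p_k$, and a word
$v=0^{r_1}10^{r_2}1\cdots10^{r_{k+1}}$, define braids on $N$ strands by
\[
S(w)=\up k{p_k}\cdots\up2{p_2}\up1{p_1},\qquad
U_N(v)=\up1N^{\,r_1}\,\up2N^{\,r_2}\cdots\up{k+1}N^{\,r_{k+1}} .
\]
When $v$ and $w$ have the same number $k\ge1$ of ones, put
\[
\beta(v,w)=S(w)U_N(v),\qquad F(v,w)=H_k(\beta(v,w)).
\]
\end{defn}

If $v$ and $w$ have $j$ ones and $w$ has length $N-1$, then
\begin{align*}
S(1w)&=1\sqcup S(w), & U_N(1v)&=1\sqcup U_{N-1}(v),\\
S(0w)&=\dn{j+1}1\,(1\sqcup S(w)), & U_N(0v)&=\up1N\,U_N(v),\\
S(w1)&=\up{j+1}N\,(S(w)\sqcup1), & U_N(v1)&=U_N(v),\\
S(w0)&=S(w)\sqcup1, & U_N(v0)&=U_N(v)\,\up{j+1}N .
\end{align*}
For $S(0w)$, write $\up i{p_i+1}=T_i\up{i+1}{p_i+1}$ and commute each $T_i$ to
the left. The other seven identities are immediate.

\subsection{Four rules}
We keep the labels of the corresponding rules in \cite{Mel22}.

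\begin{prop}\label{prop:rules}
We have $F(1,1)=1/(1-t)$, and this space is even. If each word on the left has
$k\ge1$ ones, then
\begin{enumerate}
\item[A)] $F(1v,1w)\cong F(v,w)$, provided $k\ge2$;
\item[C)] $F(1v,0w)\cong F(v1,w)$;
\item[D)] $F(0v,1w)\cong F(v,w1)$;
\item[BE)] if $F(v1,w1)$ and $F(v0,w0)$ are even, then so is $F(0v,0w)$, and
\[
F(0v,0w)=(1-aq^{-k})F(v1,w1)+tq^{-k}F(v0,w0).
\]
\end{enumerate}
\end{prop}

\begin{proof}
The space $F(1,1)$ is $\HH(R_1)=\QQ[x_1]$. Below, $w$ has length $N-1$, and
(a)--(d) refer to Lemma \ref{lem:moves}.

A) We have $\beta(1v,1w)=1\sqcup\beta(v,w)$. Apply (d).

D) By \eqref{eq:slide},
$\beta(0v,1w)=\up1N(S(w)\sqcup1)U_N(v)=\up1k\,\beta(v,w1)$. Apply (a).

BE) In the same way,
\[
\beta(0v,0w)=\dn{k+1}1\up1N(S(w)\sqcup1)U_N(v)=L\,\beta',
\]
where $\beta'=\up{k+1}N(S(w)\sqcup1)U_N(v)=\beta(v1,w1)$. Thus
$H_{k+1}(\beta')=F(v1,w1)$. Moving $\up{k+1}N$ to the right end of $\beta'$ gives
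$\beta(v0,w0)$, so $H_k(\beta')\cong F(v0,w0)$ by (b). Apply Proposition
\ref{prop:key}.

C) Put $\gamma=\beta(v1,w)\in\Br_{N-1}$, and write $\sim$ between braids with
isomorphic $H_k$. Using \eqref{eq:slide} twice, we get
\begin{align*}
\beta(1v,0w)&=\dn{k+1}1(1\sqcup\gamma)=\dn N{k+1}^{-1}(\gamma\sqcup1)\dn N1\\
&\sim(\gamma\sqcup1)\dn N1\dn N{k+1}^{-1}
 =(\gamma\,\dn{N-1}k^{-1}\sqcup1)\,T_{N-1}\dn{N-1}1 &&\text{by (b)}\\
&\sim\gamma\,\dn{N-1}k^{-1}\dn{N-1}1=\gamma\,\dn k1 &&\text{by (c)}\\
&\sim\gamma &&\text{by (a).}\qedhere
\end{align*}
\end{proof}

\subsection{The torus knot}
Let $m,n$ be coprime positive integers and put $\delta=(m-1)(n-1)/2$. The braid
$\beta(0^{m-1}1,0^{n-1}1)=(T_1\cdots T_{n-1})^m$ closes to the $(m,n)$-torus
knot. Here $k=1$, so by \eqref{eq:norm} the invariant of this knot is
\begin{equation}\label{eq:start}
\cP_{m,n}=\bigl(aq^{1/2}t^{-1/2}\bigr)^{\delta}F(0^{m-1}1,0^{n-1}1).
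\end{equation}
For example, the trefoil has
\[
F(001,01)=(1-aq^{-1})F(011,11)+tq^{-1}F(010,10)=\frac{1-aq^{-1}+tq^{-1}}{1-t}.
\]

\section{The explicit formula}

\subsection{Dyck paths}
An $(m,n)$-\emph{Dyck path} $\pi$ goes from $(0,0)$ to $(m,n)$ by unit north and
east steps, and never passes below the diagonal joining these points. A
\emph{peak}, or outer vertex, joins a north step to the east step following it.
A \emph{valley} joins an east step to the north step following it.

\begin{thm}[Mellit \cite{Mel22}]\label{thm:main}
For all coprime $m,n\ge1$,
\[
\cP_{m,n}=\frac{\bigl(a(qt)^{-1/2}\bigr)^{\delta}}{1-t}
\sum_\pi t^{\area(\pi)}q^{h_+(\pi)}\prod_{p\in v^*(\pi)}\bigl(1-aq^{-k(p)}\bigr).
\]
The sum is over all $(m,n)$-Dyck paths, and the notation is as follows.
\begin{itemize}
\item $\area(\pi)$ counts the whole unit squares between $\pi$ and the diagonal.
\item $v^*(\pi)$ consists of all peaks except the one farthest from the diagonal.
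\item $k(p)$, for any lattice point $p$, counts the north steps of $\pi$ whose
interior meets the line through $p$ parallel to the diagonal.
\item $h_+(\pi)$ counts the pairs of an east step and a later north step that
meet a common line parallel to the diagonal.
\end{itemize}
\end{thm}

The \emph{level} of a point $(x,y)$ is $my-nx$. A north step raises the level by
$m$, and an east step lowers it by $n$. Lattice points of $[0,m]\times[0,n]$
with positive level have distinct levels. Let $D(\pi)$ be the set of those which
lie on or below $\pi$. Let $X(\pi)\subset D(\pi)$ be the set of those not on
$\pi$; we call them \emph{interior points}. They are the lower right corners of
the squares counted by $\area(\pi)$. So $|X(\pi)|=\area(\pi)$, and $X(\pi)$
determines $\pi$.

Exchanging the two steps at a valley $p$ adds $p$ to $X(\pi)$. Conversely, let
$p$ be the interior point of highest level. Its left and upper neighbours lie on
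$\pi$, and exchanging the two steps between them removes $p$ from $X(\pi)$ and
makes it a valley. We call these operations \emph{flips}.

\subsection{Solving the recursion}
As in \cite{Mel22} and \cite{GMV20}, we sweep a path by lines parallel to the
diagonal.

\begin{lem}\label{lem:sweep}
The space $F(0^{m-1}1,0^{n-1}1)$ is even, and its Poincar\'e series is
\[
\frac1{1-t}\sum_\pi\ \prod_{p\in X(\pi)}tq^{-k(p)}
\prod_{p\text{ a valley of }\pi}\bigl(1-aq^{-k(p)}\bigr).
\]
\end{lem}

\begin{proof}
Fix $\pi$ and an integer $h\ge0$. List the points of $D(\pi)$ with level in
$(h,h+m]$ by increasing level. Write $1$ for a point where a north step of $\pi$
ends, and $0$ for any other point. This is a word $v_h$. Define $w_h$ in the same
way from the levels in $(h,h+n]$, writing $1$ where an east step of $\pi$ begins.
The ones in these words record the north and the east steps that cross level
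$h+\frac12$. So the two words have the same number $k_h$ of ones, and $k_h\ge1$
until $h$ reaches the highest peak.

The points listed in $v_0$ are the lowest points of positive level in the
columns $x=0,\ldots,m-1$. A north step ends only at the last of them, $(0,1)$.
Thus $v_0=0^{m-1}1$, and symmetrically $w_0=0^{n-1}1$.

Now pass from $h-1$ to $h$. The set $D(\pi)$ contains the lower and right
neighbours of its points whenever these have positive level. So if it has no
point of level $h$, it has none of level $h+m$ or $h+n$, and the words do not
change. Otherwise the point $p$ of level $h$ supplies the first letter of both
words, and these letters are deleted. The upper neighbour of $p$ adds a last
letter to the first word, and the left neighbour adds one to the second, if they
lie in $D(\pi)$. There are five cases:
\[
\begin{array}{l|c|c|c}
\text{position of }p & (v_{h-1},w_{h-1}) & (v_h,w_h) & \text{rule}\\ \hline
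\text{peak} & (1v,1w) & (v,w) & \text{A}\\
\text{between two north steps} & (1v,0w) & (v1,w) & \text{C}\\
\text{between two east steps} & (0v,1w) & (v,w1) & \text{D}\\
\text{valley} & (0v,0w) & (v1,w1) & \text{BE, first term}\\
\text{interior point} & (0v,0w) & (v0,w0) & \text{BE, second term}
\end{array}
\]
In the last two cases $k_{h-1}=k(p)$. Just below the highest peak the words are
$(1,1)$. Hence, when $F(v_0,w_0)$ is expanded by Proposition \ref{prop:rules},
the path $\pi$ follows one branch from the root to $F(1,1)$. The product of the
coefficients along this branch is the summand in the statement.

It remains to match branches with paths. By the table and induction on $h$, the
words $v_{h-1},w_{h-1}$ and the points they list depend only on the interior
points of level less than $h$. Suppose that $\pi$ meets rule BE at a point $p$ of
level $h$. If $p$ is a valley, one flip makes it interior. If $p$ is interior,
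flipping away all interior points of level at least $h$, from the top down, makes
it a valley. Neither operation changes the interior points of lower level. So
both terms of the rule are followed by Dyck paths, and every branch comes from a
path. This path is unique, because the choices in rule BE record $X(\pi)$. In
particular the expansion is finite. Evenness, and with it the right to use rule
BE, follows by induction from the leaves.
\end{proof}

\subsection{The power of $q$}
The following identity is proved in \cite{Mel22} by a bijection. Here is an
induction.

\begin{lem}\label{lem:dinv}
Every Dyck path satisfies $h_+(\pi)+\sum_{p\in X(\pi)}k(p)=\delta$.
\end{lem}

\begin{proof}
A north step covers an interval of levels $[b,b+m]$, and an east step covers an
interval $[r,r+n]$. If all interior points have level less than some $h\ge1$,
then
\begin{equation}\label{eq:bounds}
b<h+n,\qquad r<h+m
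\end{equation}
for all steps. Indeed, the point to the right of the start of a north step has
level $b-n$, and the point below the end of an east step has level $r-m$. Each of
these points is interior if its level is positive.

If $X(\pi)$ is empty, then \eqref{eq:bounds} with $h=1$ shows that the interval
of any east step meets that of any north step. So $h_+(\pi)$ counts all pairs of
an east step and a later north step. These correspond to the squares of the
rectangle above $\pi$, and there are $\delta$ of them.

Otherwise let $p$ be the highest interior point, let $h$ be its level, and flip
it away to get $\pi'$. The numbers $k(p')$ for the other interior points do not
change. So we must show that $h_+(\pi')-h_+(\pi)=k(p)$. The path $\pi'$ has an
east step $[h,h+n]$ followed by a north step $[h,h+m]$. In $\pi$ these are
replaced by a north step $[h+n,h+m+n]$ followed by an east step $[h+m,h+m+n]$.

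Consider a later north step $[b,b+m]$. By \eqref{eq:bounds} for $\pi'$, it meets
$[h,h+n]$ exactly when $b+m\ge h$, and it meets $[h+m,h+m+n]$ exactly when
$b\ge h$. No vertex of $\pi$ has level $h$. So in passing from $\pi'$ to $\pi$ we
lose one pair for each later north step crossing level $h$, and gain none.
Symmetrically, we lose one pair for each earlier east step crossing level $h$. We
also lose the pair formed by the two flipped steps. Since the flipped steps of
$\pi$ lie above level $h$, the earlier north steps crossing this level outnumber
the earlier east steps crossing it by one. The total loss is therefore $k(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\pi$. The number $k_h$ from the proof of Lemma \ref{lem:sweep} equals $1$ at
$h=0$ and again just below the highest peak. In between, it goes from $j$ to
$j+1$ at each valley with $k(p)=j$, it goes from $j+1$ to $j$ at each peak with
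$k(p)=j$, and it is otherwise constant. These two moves occur equally often. So
the product over valleys in Lemma \ref{lem:sweep} equals the same product over
$v^*(\pi)$. By Lemma \ref{lem:dinv}, the product over interior points is
$t^{\area(\pi)}q^{h_+(\pi)-\delta}$. Substituting into \eqref{eq:start} gives the
formula.
\end{proof}

\section{Concluding remarks}

Theorem \ref{thm:main} was conjectured in \cite{ORS18} and \cite{GN15}, and
proved by Mellit \cite{Mel22}. The closest later proof combines the binary
recursion of Hogancamp and Mellit \cite{HM19}, which also covers links, with its
solution by Gorsky, Mazin and Vazirani \cite{GMV20}; see also \cite{CGHM24}.
These proofs take as input the complexes $K_k$ and three of their properties:
absorption of crossings, a partial trace formula, and an exact triangle for $L$.
Those come from \cite{Hog18}, where an unbounded projector is constructed as a
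homotopy colimit of torus braids and its derived endomorphism ring is computed.
None of this is used above. Its place is taken by the definition of $E_k$ and by
Lemma \ref{lem:key}, and all our complexes are bounded.

The plan of the recursion is due to \cite{EH19} and \cite{Mel22}. The braids
$\beta(v,w)$ are modelled on Mellit's pictures on the torus, and similar braid
words for $k=1$ appear in \cite{CGHM24}. Multiplying $F(v,w)$ by
$\prod_{i=1}^{k-1}(q^i-a)$ turns Proposition \ref{prop:rules} into Mellit's
rules. With our normalization the variable $a$ enters at the valleys instead of
the peaks, and no partial trace formula for a symmetrizer is needed in rule A.

Part (ii) of Lemma \ref{lem:key} was suggested by the relative Serre duality of
Gorsky, Hogancamp, Mellit and Nakagane \cite{GHMN19}. That theorem compares the
kernel of $x_N-x_N'$ on a complex $X$ with its cokernel on $LX$. The idea of
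undoing $L$ one crossing at a time, while a Markov move kills the cones, is
borrowed from there. To our knowledge the use of the cokernels $E_k$, and the
proof of Proposition \ref{prop:key} through $I$ and $J$, are new.

Finally, it is pointed out in \cite{Mel22} that Theorem \ref{thm:main}, combined
with \cite{Mel21} and \cite{GN15}, expresses $\cP_{m,n}$ through the elliptic
Hall algebra. We have not tried to simplify that step.

\end{document}
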